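\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{IThm}[subsubsection]{Theorem}
\newtheorem{ICor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{IRem}[subsubsection]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\pt}{\mathsf{pt}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\A}{\mathcal{A}}
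\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lt}{\leqslant}

\title{\large\textbf{Totally distributive categories are quasi-injective toposes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucyshyn-Wright showed that the totally distributive categories having a small set of generators are the essential subtoposes of presheaf toposes, and that they include the \textit{quasi-injective toposes} of Johnstone and Joyal. We prove that the totally distributive categories are precisely the quasi-injective toposes, and the lex totally distributive categories precisely the injective toposes, with no hypothesis on generators or cardinality. This extends the Hoffmann--Lawson duality in full to continuous categories. There are two steps. Every total pretopos has a small set of generators, so that every lex total category and every total elementary topos is a Grothendieck topos. Every essential subtopos of a presheaf topos is a retract of a presheaf topos; over ZF, this second statement is equivalent to the axiom of dependent choice.
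\end{abstract}

\section{Introduction}

The purpose of this paper is to complete the classification of \textit{totally distributive categories} begun by Lucyshyn-Wright \cite{LW}. That work leaves two things open. Its main theorem assumes a small set of generators, and it gives only one half of a correspondence with the \textit{continuous categories} of Johnstone and Joyal \cite{JJ}. We show that the assumption is redundant, and we supply the other half. The outcome is Theorem \ref{thm:main}.

Except in Section \ref{sec:dc}, we work in ZFC with a Grothendieck universe of uncountable cardinality $\kappa$, and $\Set$ is the category of sets in this universe. A set is \textit{small} if its cardinality is less than $\kappa$. Since $\kappa$ is inaccessible, power sets of small sets and small unions of small sets are small. The objects of a locally small category may form a set of any cardinality. \textit{Complete} and \textit{cocomplete} refer to small diagrams, and a \textit{presheaf topos} is a category $\h{\C}=[\C^\op,\Set]$ with $\C$ small.

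\subsection{Total categories, totally distributive categories.}

Let $\E$ be locally small, with Yoneda embedding $\y:\E\to\h{\E}=[\E^\op,\Set]$. One calls $\E$ \textit{total} \cite{SW} when $\y$ has a left adjoint $c$, and \textit{lex total} when $c$ also preserves finite limits. Following Rosebrugh and Wood \cite{RW}, $\E$ is \textit{totally distributive} when there is a string
$$t\dashv c\dashv \y,$$
and it is \textit{lex totally distributive} \cite{LW} when, in addition, $t$ preserves finite limits.

Marmolejo, Rosebrugh and Wood \cite{MRW} consider a related condition. Let $\PP\E\subseteq\h{\E}$ consist of the small colimits of representables. Then $\E$ is \textit{completely distributive} if it is complete and cocomplete and the left adjoint $\colim:\PP\E\to\E$ of the Yoneda embedding preserves small limits. They show that total distributivity implies complete distributivity.

\subsection{Continuous categories and quasi-injective toposes.}

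By theorems of Hoffmann \cite{H} and Lawson \cite{L}, the completely distributive lattices are, up to isomorphism, the lattices of Scott-open subsets of continuous dcpos, and each such lattice determines its dcpo. The categorical counterpart of a continuous dcpo is a \textit{continuous category} \cite{JJ}: a locally small category $\X$ with small filtered colimits for which $\colim:\Ind\X\to\X$ has a left adjoint. It is \textit{ind-small} if it has a small dense full subcategory $\A$ such that every $(\A\downarrow x)$ is filtered.

A Grothendieck topos is \textit{quasi-injective} if it is a retract of a presheaf topos by geometric morphisms, up to isomorphism. The \textit{injective} toposes are the retracts of those $\h{\C}$ for which $\C$ has finite limits \cite{Jinj}. We take the 2-cells between geometric morphisms to be the natural transformations between their inverse images.

\begin{IThm}[Johnstone--Joyal \cite{JJ}]\label{thm:jj}
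Passage to the category of points is an equivalence from the 2-category of quasi-injective toposes and geometric morphisms to the 2-category of ind-small continuous categories and functors preserving filtered colimits. The injective toposes correspond to the cocomplete such categories.
\end{IThm}

A subtopos is \textit{essential} if the inverse image of its inclusion has a left adjoint.

\begin{IThm}[Lucyshyn-Wright {\cite[\S1.5]{LW}}]\label{thm:lw}
Let $\E$ be a locally small category with a small set of generators.
\begin{enumerate}
\item $\E$ is lex totally distributive if and only if it is an injective topos.
\item $\E$ is totally distributive if and only if it is an essential subtopos of a presheaf topos.
\item If $\E$ is a quasi-injective topos, then it is totally distributive.
\end{enumerate}
\end{IThm}

Statement 3 is offered in \cite{LW} as a partial answer to the question whether the Hoffmann--Lawson duality has an analogue for toposes.

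\subsection{The size of a total category.}

According to a theorem of Walters, proved in Street's paper \cite{St}, a lex total category with a small set of generators is a Grothendieck topos. Extending an argument of Freyd, Street also shows that one may assume instead a set of at most $\kappa$ objects of which every object is a quotient. We need no bound of either kind, and no exactness of $c$.

Call a monomorphism a \textit{fibre} if it is a pullback of some arrow $1\to Q$. In a pretopos or an abelian category, every monomorphism is a fibre (\ref{lem:fibres}). A set of objects is \textit{strongly generating} if no object $B$ has a proper subobject through which all arrows from members of the set to $B$ factor. In the presence of equalizers, such a set is a set of generators.

\begin{IThm}\label{thm:gen}
A total regular category in which every monomorphism is a fibre is well-powered and has a small strongly generating set. In particular, this holds for every total pretopos and every total abelian category.
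\end{IThm}

By an \textit{$\infty$-pretopos} we mean a finitely complete, cocomplete category with pullback-stable colimits, disjoint coproducts and effective equivalence relations. Giraud's theorem says that the Grothendieck toposes are the locally small $\infty$-pretoposes with a small set of generators. Totality can take the place of the generators:

\begin{IThm}\label{thm:giraud}
For a locally small category $\E$, the following are equivalent.
\begin{enumerate}
\item $\E$ is a Grothendieck topos.
\item $\E$ is lex total.
\item $\E$ is a total elementary topos.
\item $\E$ is a total $\infty$-pretopos.
\end{enumerate}
\end{IThm}

\begin{IRem}
For categories with at most $\kappa$ objects, the implication $2\Rightarrow1$ is the theorem of Freyd and Street just recalled. The device of producing a presheaf with too many endomorphisms is also theirs; see \cite{St,FS}. What we add is a way of selecting the pieces of this presheaf that does not require an enumeration of the objects of $\E$.
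\end{IRem}

\subsection{Totally distributive categories as retracts.}

The converse of \ref{thm:lw}\,(3) rests on the following result.

\begin{IThm}\label{thm:retract}
Every essential subtopos of a presheaf topos is quasi-injective.
\end{IThm}

The proof starts from the description of essential subtoposes by idempotent ideals, due to Kelly and Lawvere \cite{KL}, and factors each arrow of the ideal infinitely often. Such repeated interpolation goes back, for lattices, to Raney \cite{Ra}. It underlies the duality of \cite{H,L}, and it also appears in the theory of dualizable $\infty$-categories \cite{Ef}. It uses dependent choice, and we show in \ref{thm:dc} that Theorem \ref{thm:retract} is equivalent to that axiom over ZF.

Write $\Filt(\X,\Set)$ for the category of functors $\X\to\Set$ that preserve small filtered colimits. Our main result is the following.

\begin{IThm}\label{thm:main}
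For any locally small category $\E$, the following are equivalent.
\begin{enumerate}
\item $\E$ is totally distributive.
\item $\E$ is total and completely distributive.
\item $\E$ is an essential subtopos of a presheaf topos.
\item $\E$ is a quasi-injective topos.
\item $\E\simeq\Filt(\X,\Set)$ for some ind-small continuous category $\X$.
\end{enumerate}
Moreover, $\E$ is lex totally distributive if and only if it is an injective topos.
\end{IThm}

Together with \ref{thm:jj}, this answers the question of \cite{LW}.

\begin{ICor}
Passage to the category of points is an equivalence from the 2-category of all totally distributive categories, with geometric morphisms, to the 2-category of ind-small continuous categories. The lex totally distributive categories correspond to the cocomplete ones.
\end{ICor}

\section{Preliminaries on total categories}

A total category $\E$ is reflective in $\h{\E}$, so it is complete and cocomplete, and $\colim:\PP\E\to\E$ is the restriction of $c$. We shall use two known facts about $\PP\E$.

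\begin{Prop}\label{prop:small}
Let $\E$ be locally small, complete and cocomplete.
\begin{enumerate}
\item \emph{(Day--Lack \cite{DL}.)} $\PP\E$ is closed in $\h{\E}$ under small limits.
\item \emph{(Garner--Lack \cite[\S2]{GL}.)} $\E$ is an $\infty$-pretopos if and only if $\colim:\PP\E\to\E$ preserves finite limits.
\end{enumerate}
In particular, lex total categories and completely distributive categories are $\infty$-pretoposes.
\end{Prop}

Every Grothendieck topos $\E$ has a small dense full subcategory $i:\G\hookrightarrow\E$ such that the full embedding $\h{i}\cdot\y:\E\to\h{\G}$ has a left adjoint $\sh$ preserving finite limits \cite[Appendix]{MM}. Here $\h{i}:\h{\E}\to\h{\G}$ is restriction; its adjoints $\exists_i\dashv\h{i}\dashv\forall_i$ are given by Kan extension. The next lemma is standard (cf.\ \cite[5.1]{LW}).

\begin{Lem}\label{lem:formula}
In this situation $\E$ is lex total, with $c\cong\sh\cdot\h{i}$.
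\end{Lem}
\begin{proof}
Density gives $\E(A,B)\cong\h{\G}(\h{i}\y A,\h{i}\y B)$, that is, $\y B\cong\forall_i\h{i}\y B$. Hence
$$\E(\sh\h{i}P,B)\cong\h{\G}(\h{i}P,\h{i}\y B)\cong\h{\E}(P,\forall_i\h{i}\y B)\cong\h{\E}(P,\y B),$$
naturally in $P$ and $B$. Both $\sh$ and $\h{i}$ preserve finite limits.
\end{proof}

\begin{Lem}\label{lem:fibres}
In a pretopos or an abelian category, every monomorphism is a fibre.
\end{Lem}
\begin{proof}
In an abelian category a monomorphism is the kernel of its cokernel. Given $S\rightarrowtail B$ in a pretopos, let $R$ be the union of the diagonal of $B+1$ and the subobject $(S+1)\times(S+1)$. This is an equivalence relation on $B+1$, so it is the kernel pair of some $[\chi,z]:B+1\to Q$. The pullback of $z$ along $\chi$ is $R\cap(B\times1)$, which is $S$ because coproducts are disjoint and stable.
\end{proof}

Given a monomorphism $S\rightarrowtail B$, say that an arrow $A\to B$ \textit{escapes} from $S$ if it does not factor through $S$. The following lemma is our only use of large colimits.

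\begin{Lem}\label{lem:wedge}
Let $\E$ be total, and let $(S_i\rightarrowtail B_i)_{i\in K}$ be a family of non-invertible fibres, indexed by an arbitrary set $K$. Suppose that for every object $A$ the set
$$K_A:=\{i\in K\mid\text{some arrow }A\to B_i\text{ escapes from }S_i\}$$
is small. Then $K$ is small.
\end{Lem}
\begin{proof}
Put
$$P(A):=\{*\}\sqcup\{(i,f)\mid i\in K,\ f:A\to B_i\text{ escapes from }S_i\}.$$
For $g:A'\to A$, let $P(g)$ send $(i,f)$ to $(i,fg)$ if $fg$ escapes from $S_i$, and send all other elements to $*$. This is functorial, since the arrows that factor through $S_i$ form a sieve. Each $P(A)$ is small by hypothesis, so after replacing $P$ by an isomorphic functor we have $P\in\h{\E}$.

Choose $\chi_i:B_i\to Q_i$ and $z_i:1\to Q_i$ exhibiting $S_i$ as a fibre. Thus $f:A\to B_i$ factors through $S_i$ exactly when $\chi_if=z_i!_A$, where $!_A:A\to1$. We therefore have natural transformations
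$$e_i:P\to P,\qquad\varphi_i:P\to\y Q_i,$$
defined at $A$ by $e_i(i,f)=(i,f)$ and $\varphi_i(i,f)=\chi_if$, every other element being sent to $*$ by $e_i$ and to $z_i!_A$ by $\varphi_i$.

The identity of $B_i$ escapes from $S_i$. Hence for $j\neq i$,
$$\varphi_ie_i(i,1_{B_i})=\chi_i\neq z_i!_{B_i}=\varphi_ie_j(i,1_{B_i}).$$
Let $\bar\varphi_i:cP\to Q_i$ be the transpose of $\varphi_i$ under $c\dashv\y$. The distinct arrows $\varphi_ie_i$ and $\varphi_ie_j$ have transposes $\bar\varphi_i\cdot c(e_i)$ and $\bar\varphi_i\cdot c(e_j)$, so $c(e_i)\neq c(e_j)$. Thus $i\mapsto c(e_i)$ embeds $K$ in the small set $\E(cP,cP)$.
\end{proof}

\section{Small generators from totality}

In \ref{lem:chain}--\ref{prop:gen}, $\E$ is a total regular category in which every monomorphism is a fibre. For each object $B$, the poset $\Sub(B)$ has small meets, given by wide pullbacks, and small joins, given by images of coproducts.

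\begin{Lem}\label{lem:chain}
There is no strictly decreasing sequence $(W_\alpha)_{\alpha<\kappa}$ in $\Sub(B)$.
\end{Lem}
\begin{proof}
Given such a sequence, consider the family $(W_{\alpha+1}\rightarrowtail W_\alpha)_{\alpha<\kappa}$. For any $f:A\to B$ there is at most one $\alpha$ such that $f$ factors through $W_\alpha$ but not through $W_{\alpha+1}$. So $K_A$ has cardinality at most that of $\E(A,B)$. Lemma \ref{lem:wedge} now says that $\kappa$ is small, which is absurd.
\end{proof}

\begin{Prop}\label{prop:wp}
$\E$ is well-powered.
\end{Prop}
\begin{proof}
Suppose that $\Sub(B)$ is not small. We choose $V_\alpha\in\Sub(B)$ by recursion on $\alpha<\kappa$. Let $M_\alpha$ be the set of meets of subsets of $\{V_\beta\mid\beta<\alpha\}$. Both $M_\alpha$ and its power set are small, so we may choose $V_\alpha$ not to be the join of any subset of $M_\alpha$. Then
$$U_\alpha:=\bigvee\{W\in M_\alpha\mid W\lt V_\alpha\}$$
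is strictly smaller than $V_\alpha$.

Fix $f:A\to B$, and let $K_f$ be the set of $\alpha<\kappa$ such that $f$ factors through $V_\alpha$ but not through $U_\alpha$. For $\alpha\in K_f$ put
$$W_\alpha:=\bigwedge\{V_\beta\mid\beta\in K_f,\ \beta<\alpha\}\in M_\alpha.$$
The arrow $f$ factors through $W_\alpha$, so $W_\alpha\not\lt U_\alpha$. By the definition of $U_\alpha$, it follows that $W_\alpha\not\lt V_\alpha$. Hence for $\alpha<\alpha'$ in $K_f$ we have
$$W_{\alpha'}\lt W_\alpha\wedge V_\alpha<W_\alpha.$$
A subset of $\kappa$ that is not small has order type $\kappa$, so $K_f$ is small by Lemma \ref{lem:chain}.

For the family $(U_\alpha\rightarrowtail V_\alpha)_{\alpha<\kappa}$, the set $K_A$ is the union of the $K_f$ over $f\in\E(A,B)$, and so is small. This contradicts Lemma \ref{lem:wedge}.
\end{proof}

\begin{Prop}\label{prop:gen}
$\E$ has a small strongly generating set.
\end{Prop}
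\begin{proof}
Suppose not. We choose proper subobjects $S_\alpha\rightarrowtail B_\alpha$ by recursion on $\alpha<\kappa$. By \ref{prop:wp} there is a small set $G_\alpha$ of objects that contains, up to isomorphism, the domain of every monomorphism into any $B_\beta$ with $\beta<\alpha$. As $G_\alpha$ is not strongly generating, we may choose $S_\alpha\rightarrowtail B_\alpha$ so that no arrow from a member of $G_\alpha$ to $B_\alpha$ escapes from $S_\alpha$.

Fix $A$, and for each $\alpha\in K_A$ choose $f_\alpha:A\to B_\alpha$ escaping from $S_\alpha$. We claim that the kernel pairs of the $f_\alpha$ are distinct subobjects of $A\times A$. Suppose that $f_\beta$ and $f_\alpha$ have the same kernel pair, with $\beta<\alpha$, and let $e:A\to D$ be its coequalizer. By regularity, the induced arrow $D\to B_\beta$ is monic, so $D$ is isomorphic to a member of $G_\alpha$. Also $f_\alpha=g\cdot e$ for some $g:D\to B_\alpha$. Now $g$ factors through $S_\alpha$, hence so does $f_\alpha$, contrary to its choice. This proves the claim.

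Thus $K_A$ embeds in $\Sub(A\times A)$, which is small by \ref{prop:wp}. Again this contradicts Lemma \ref{lem:wedge}.
\end{proof}

Theorem \ref{thm:gen} follows from \ref{prop:wp}, \ref{prop:gen} and \ref{lem:fibres}.

\begin{proof}[Proof of Theorem \ref{thm:giraud}]
Lemma \ref{lem:formula} shows that 1 implies 2 and 3. Proposition \ref{prop:small} shows that 2 implies 4. A total elementary topos is cocomplete, and a cocomplete elementary topos is an $\infty$-pretopos, so 3 implies 4. Finally, a total $\infty$-pretopos has a small set of generators by Theorem \ref{thm:gen}, so 4 implies 1 by Giraud's theorem.
\end{proof}

\begin{Rem}
The hypothesis on fibres cannot be omitted from Theorem \ref{thm:gen}. The ordinal $\kappa+1$, viewed as a category, is regular, and it is total with $cP=\sup\{\alpha\mid P\alpha\neq\varnothing\}$. It is not well-powered, and a strongly generating set must contain every successor ordinal below $\kappa$.
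\end{Rem}

\section{A construction on idempotent ideals}\label{sec:towers}

Let $\C$ be a small category. An \textit{ideal} in $\C$ is a set $I$ of arrows closed under composition on either side with arbitrary arrows. It is \textit{idempotent} if each of its members is a composite of two of its members. Write $I_x$ for the sieve of arrows in $I$ with codomain $x$. When $I$ is idempotent, the sieves on $x$ that contain $I_x$ are the covering sieves of a Grothendieck topology $J_I$. We recall the following result together with its short proof.

\begin{Prop}[Kelly--Lawvere \cite{KL}]\label{prop:kl}
The essential subtoposes of $\h{\C}$ are the toposes $\Sh(\C,J_I)$, with $I$ an idempotent ideal.
\end{Prop}
\begin{proof}
Let $J$ be a topology on $\C$, with inclusion $s:\Sh(\C,J)\to\h{\C}$ and associated sheaf functor $\sh$. If $\sh$ has a left adjoint, then it preserves intersections, so each $x$ has a least covering sieve $I_x$. Stability of covers under pullback makes $I:=\bigcup_xI_x$ an ideal. By transitivity, the composites $fg$ with $f\in I_x$ and $g\in I$ form a covering sieve on $x$, so $I$ is idempotent. Clearly $J=J_I$.

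Conversely, the plus-construction for $J_I$ is $F^+(x)=\h{\C}(I_x,F)$, and it has the left adjoint $F\mapsto\int^xFx\cdot I_x$. So $s\sh\cong(-)^{++}$ has a left adjoint $T$, and $Ts\dashv\sh$ since $s$ is fully faithful.
\end{proof}

For the rest of this section we fix an idempotent ideal $I$, and we write $\F:=\Sh(\C,J_I)$ and $\sh\dashv s:\F\to\h{\C}$.

\begin{Def}
A \textit{tower} is a diagram $p=(p_0\leftarrow p_1\leftarrow p_2\leftarrow\cdots)$ in $\C$ whose arrows $p_{n+1}\to p_n$ lie in $I$. Let $\B$ be the small category whose objects are the objects of $\C$ and the towers, and whose arrows are the morphisms of pro-objects. Explicitly, $\B(b,b')$ is the set of natural transformations $h_{b'}\to h_b$, where $h_x:=\C(x,-)$ for $x\in\C$ and $h_p:=\colim_n\C(p_n,-)$ for a tower $p$. Let $\D$ be the full subcategory of towers, and let
$$\C\xrightarrow{\ j\ }\B\xleftarrow{\ k\ }\D$$
be the two full embeddings.
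\end{Def}

Thus $\B(x,p)\cong\lim_n\C(x,p_n)$ and $\B(p,x)\cong\colim_n\C(p_n,x)$. As before, we have adjoint strings $\exists_j\dashv\h{j}\dashv\forall_j$ and $\exists_k\dashv\h{k}\dashv\forall_k$. The four Kan extension functors are fully faithful, because $j$ and $k$ are.

\begin{Lem}\label{lem:factor}
Every arrow of $I$ factors in $\B$ through a tower.
\end{Lem}
\begin{proof}
Given $f:x'\to x$ in $I$, put $p_0:=x$ and $f_0:=f$. Having found $f_n:x'\to p_n$ in $I$, write it as a composite of arrows $f_{n+1}:x'\to p_{n+1}$ and $p_{n+1}\to p_n$ in $I$. By dependent choice we obtain a tower $p$ and a cone $(f_n):x'\to p$. Its composite with the projection $p\to p_0$ is $f$.
\end{proof}

\begin{Lem}\label{lem:invert}
The functor $L:=\sh\cdot\h{j}:\h{\B}\to\F$ inverts every arrow that is inverted by $\h{k}$. Consequently
$$L\cdot\exists_k\cdot\h{k}\cong L\qquad\text{and}\qquad L\cdot\exists_k\cong L\cdot\forall_k.$$
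\end{Lem}
\begin{proof}
Let $\theta:H\to H'$ in $\h{\B}$ be such that $\theta_p$ is bijective for every tower $p$. Let $f:x'\to x$ lie in $I$, and factor it as $x'\xrightarrow{g}p\xrightarrow{g'}x$ by Lemma \ref{lem:factor}. The function
$$d:=H(g)\cdot\theta_p^{-1}\cdot H'(g'):H'(x)\to H(x')$$
satisfies $d\cdot\theta_x=H(f)$ and $\theta_{x'}\cdot d=H'(f)$, by naturality of $\theta$. So any two elements of $H(x)$ identified by $\theta_x$ are identified by $H(f)$, and the image of $H'(f)$ is contained in that of $\theta_{x'}$. Since $I_x$ covers $x$, the arrow $\h{j}\theta$ is locally injective and locally surjective. Hence $\sh$ inverts it.

By the triangle identities and full faithfulness of $\exists_k$ and $\forall_k$, the functor $\h{k}$ inverts the counit $\exists_k\h{k}\to1$ and the unit $1\to\forall_k\h{k}$. Therefore $L\exists_k\h{k}\cong L\cong L\forall_k\h{k}$, and so
$$L\exists_k\cong L\forall_k\h{k}\exists_k\cong L\forall_k.\qedhere$$
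\end{proof}

\begin{Lem}\label{lem:stalks}
The functor $u:=\h{k}\cdot\exists_j:\h{\C}\to\h{\D}$ preserves finite limits, and its right adjoint $v:=\h{j}\cdot\forall_k$ takes values in sheaves.
\end{Lem}
\begin{proof}
We have
$$(uF)(p)\cong\int^{x}Fx\times\B(p,x)\cong\colim_nF(p_n),$$
naturally in $F$. This colimit is filtered, so $u$ preserves finite limits.

Let $R\rightarrowtail\y x$ be a covering sieve. Then $uR\to u\y x$ is monic. An element of $(u\y x)(p)$ represented by an arrow $p_n\to x$ is also represented by the composite $p_{n+1}\to p_n\to x$, which lies in $I_x\subseteq R$. So $uR\to u\y x$ is invertible. By adjointness, $\h{\C}(\y x,vG)\to\h{\C}(R,vG)$ is bijective for every $G\in\h{\D}$, and so $vG$ is a sheaf.
\end{proof}

\begin{Thm}\label{thm:construction}
There are geometric morphisms $\F\xrightarrow{m}\h{\D}\xrightarrow{r}\F$ with $r\cdot m\cong1_\F$ and $r_*=m^*$.
\end{Thm}
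\begin{proof}
Put $\rho:=L\forall_k=\sh v:\h{\D}\to\F$. By Lemma \ref{lem:stalks} we have $s\rho\cong v$, so
$$\h{\D}(usE,G)\cong\h{\C}(sE,vG)\cong\F(E,\rho G),$$
naturally in $E\in\F$ and $G\in\h{\D}$. Since $us$ preserves finite limits, we get a geometric morphism $r$ with $r^*=us$ and $r_*=\rho$.

Being a right adjoint, $\rho$ preserves finite limits. By Lemma \ref{lem:invert} it is isomorphic to $\sh\cdot\h{j}\cdot\exists_k$, so it has the right adjoint $\h{k}\cdot\forall_j\cdot s$. Hence there is a geometric morphism $m:\F\to\h{\D}$ with $m^*=\rho$. Using Lemma \ref{lem:invert} once more, we find
$$(r\cdot m)^*=\rho us\cong L\,\exists_k\,\h{k}\,\exists_j\,s\cong L\,\exists_j\,s=\sh\,\h{j}\,\exists_j\,s\cong\sh s\cong1_\F.\qedhere$$
\end{proof}

In view of \ref{prop:kl}, this proves Theorem \ref{thm:retract}.

\section{Totally distributive categories as quasi-injective toposes}

\begin{Prop}\label{prop:cd}
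A total, completely distributive category $\E$ is an essential subtopos of a presheaf topos.
\end{Prop}
\begin{proof}
By \ref{prop:small}, $\E$ is an $\infty$-pretopos, so by Theorem \ref{thm:giraud} it is a Grothendieck topos. Take $i:\G\hookrightarrow\E$ and $\sh:\h{\G}\to\E$ as in Lemma \ref{lem:formula}. We show that $\sh$ preserves small limits.

Let $F$ be a small diagram in $\h{\G}$, and let $\Lambda$ be a limit cone for $\exists_iF$ in $\h{\E}$. The values of $\exists_i$ lie in $\PP\E$, so by \ref{prop:small}, $\Lambda$ is a limit cone in $\PP\E$. By complete distributivity, $c\Lambda\cong\sh\h{i}\Lambda$ is a limit cone in $\E$. But $\h{i}\Lambda$ is a limit cone for $\h{i}\,\exists_iF\cong F$. Hence $\sh$ preserves the limit of $F$.

The topos $\h{\G}$ is complete and well-powered and has a cogenerator. By the special adjoint functor theorem, $\sh$ has a left adjoint.
\end{proof}

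\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\E$ is totally distributive, then $c$ preserves limits, so $\E$ is completely distributive by \ref{prop:small}\,(1); this is the implication from \cite{MRW} mentioned earlier. So $1\Rightarrow2$. The implications $2\Rightarrow3$, $3\Rightarrow4$ and $4\Rightarrow1$ are \ref{prop:cd}, \ref{thm:retract} and \ref{thm:lw}\,(3), respectively.

The equivalence of 4 and 5 is a consequence of Theorem \ref{thm:jj}. Indeed, the object classifier $\mathcal{O}$ is a presheaf topos with $\pt(\mathcal{O})\simeq\Set$. For a quasi-injective topos $\F$, the category of geometric morphisms $\F\to\mathcal{O}$ is therefore equivalent both to $\F$ and to $\Filt(\pt(\F),\Set)$. Moreover, the categories $\pt(\F)$ so arising are, up to equivalence, exactly the ind-small continuous categories.

Finally, a lex totally distributive category has a small set of generators by $1\Rightarrow4$, and an injective topos has one by definition. So the last assertion follows from \ref{thm:lw}\,(1).
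\end{proof}

\section{Dependent choice from quasi-injectivity}\label{sec:dc}

One might hope for a proof of Theorem \ref{thm:retract} that is constructive, or at least free of choice. We show that there is none. In this section we work in ZF, and \textit{small} means that the collection in question is a set. The axiom of \textit{dependent choice} says that if $R$ is a relation on a nonempty set $X$, and for every $x$ there is an $x'$ with $xRx'$, then there is a sequence $(x_n)$ with $x_nRx_{n+1}$ for all $n$. The proof of \ref{prop:kl} uses no choice.

\begin{Thm}\label{thm:dc}
Over ZF, the following are equivalent.
\begin{enumerate}
\item The axiom of dependent choice.
\item Every essential subtopos of a presheaf topos is quasi-injective.
\item Every non-degenerate essential subtopos of a presheaf topos has a point.
\end{enumerate}
\end{Thm}
\begin{proof}
The only choices made in Section \ref{sec:towers} are those of Lemma \ref{lem:factor}, so $1\Rightarrow2$. If a non-degenerate topos is a retract of $\h{\D}$, then $\D$ has an object. Evaluation at that object gives a point of $\h{\D}$, hence a point of the retract. So $2\Rightarrow3$.

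Assume 3, and let $X$ and $R$ be as above. A \textit{letter} is a pair $(x,\epsilon)$ with $x\in X$ and with \textit{sign} $\epsilon\in\{-1,0,1\}$. Put $(x,\epsilon)<(x',\epsilon')$ when $x=x'$ and $\epsilon<\epsilon'$. A \textit{word} is a string of letters
$$(x_1,\epsilon_1)\cdots(x_n,\epsilon_n),\qquad n\geqslant1,$$
in which $x_lRx_{l+1}$ and $\epsilon_l\neq0$ for $l<n$, while $\epsilon_n=0$. No word is a proper initial segment of another. Let $\C$ be the poset of words in the lexicographic order: $w<w'$ if, at the first position where they differ, the letter of $w$ is less than that of $w'$.

Given a word $w$ with last letter $(x,0)$, take any $x'$ with $xRx'$. Replacing that last letter by $(x,-1)(x',0)$ or by $(x,1)(x',0)$ gives words $w^-<w<w^+$. Now suppose that $w_1<w_2$ first differ at position $l$. They cannot both have sign $0$ there, so one of them has length greater than $l$. If $w_1$ does, then $w_1<w_1^+<w_2$; if $w_2$ does, then $w_1<w_2^-<w_2$. Hence the strict inequalities form an idempotent ideal $I$ in $\C$.

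No $I_w$ is empty, so the empty presheaf is a sheaf. As $\C$ is nonempty, $\Sh(\C,J_I)$ is non-degenerate, and so it has a point. This point corresponds to a flat, $J_I$-continuous functor $\C\to\Set$. The support $\Phi\subseteq\C$ of that functor is nonempty and downward-directed by flatness, and it has no minimal element by continuity.

Call a finite string $\sigma$ of letters with nonzero signs \textit{eventual} if there is a $w\in\Phi$ such that every $w'\lt w$ in $\Phi$ begins with $\sigma$. By directedness there is at most one eventual string of each length. The empty string is eventual.

Let $\sigma$ be an eventual string of length $n$, with witness $w$. Every $w'\lt w$ in $\Phi$ has an $(n+1)$st letter, and this letter is less than or equal to the $(n+1)$st letter of $w$. The letters so occurring form a chain with at most three members. Let $\lambda$ be the least of them, occurring in $w_1\in\Phi$ with $w_1\lt w$. Then every $w'\lt w_1$ in $\Phi$ begins with $\sigma\lambda$. If $\lambda$ had sign $0$, every such $w'$ would equal $w_1$, and $w_1$ would be minimal in $\Phi$. So $\lambda$ has nonzero sign, and $\sigma\lambda$ is eventual.

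By induction, there is exactly one eventual string of each length, and each extends the one before. They are initial segments of words, so the first components of their letters form a sequence $(x_n)$ with $x_nRx_{n+1}$ for all $n$. Thus $3\Rightarrow1$.
\end{proof}

\end{document}
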